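\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Cyclicity in Nets of Standard Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lechner and Longo associated a net of real subspaces with every endomorphism of an irreducible standard pair, on the lightray and on two-dimensional Minkowski space. They proved that its local subspaces are trivial below a certain radius and cyclic above it. We give a short proof of this theorem which treats both dimensions at once and needs no description of the local subspaces or of the endomorphisms. It rests on the observation that every non-zero vector of the standard subspace is cyclic for the translations. The argument applies to any unitary commuting with the translations, and has a counterpart for reducible multiplicity free representations.
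\end{abstract}

%%================================================
\section{Introduction}

In the algebraic approach to quantum field theory \cite{Haag}, models are often built by first specifying the observables of a wedge or half line, and then passing to bounded regions by taking intersections \cite{Lechner}. One then has to decide whether these intersections are large. The same question arises for the real subspaces which the observables generate from the vacuum \cite{BGL,Longo}, and there it is more accessible.

A family of examples was introduced by Lechner and Longo \cite{LL}. On the lightray, their data are a standard subspace $H$, a positive energy translation group $T$ with $T(x)H\subset H$ for $x\geq0$, and a unitary $V$ which commutes with $T$ and maps $H$ into itself. In the irreducible case, such endomorphisms $V$ correspond to symmetric inner functions \cite{LW}. The interval $I_r=(-r,r)$ is assigned the space
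\begin{align}
	H_V(I_r)=T(-r)VH\cap T(r)H'\,,
\end{align}
and there is an analogous assignment for double cones in two dimensions. The central result \cite[Thm.~4.3]{LL} says that in the irreducible case, these spaces pass from being trivial to being cyclic at a single radius.\footnote{Numbers of statements in \cite{LL} refer to the arXiv version of March 2014.}

The proof in \cite{LL} first identifies the local subspaces for $V=1$ with spaces of entire functions of exponential type. This takes up the appendix of that paper, and involves Hardy spaces, Paley--Wiener theorems and, in two dimensions, the Cauchy problem for the Klein--Gordon equation. The inner function is then written as a quotient of two localized functions, which are multiplied by Fourier transforms of test functions. The two dimensions are handled separately. Related inclusions of standard subspaces have since been studied in \cite{CL,Koot}, but we know of no other proof of the theorem.

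The proof given here has two steps. A vector localized in $I_s$ stays localized in a larger region $I_r$ under small translations, and by positivity of the energy, its small translates span the same complex space $\NN$ as all its translates. It remains to see that $\NN$ is the whole Hilbert space. For this we note that $H\cap\NN$ is standard in $\NN$. Comparing its modular group with that of $H$ shows that $\NN$ is dilation or boost invariant, and irreducibility finishes the proof.

The first step is the classical argument of Reeh and Schlieder \cite{RS}, and the multiplication by test functions in \cite{LL} can be seen as a smeared form of it. The second step uses the familiar consequence of Borchers' theorem \cite{Borchers} that the quotient of two modular groups commutes with the translations. This device appears in \cite[Prop.~2.6]{LL}, for a subspace which is assumed to be invariant under the modular group of $H$. A similar use of Borchers' theorem to produce dilations from localized vectors is made in \cite{LMR}. What we add is that when the two modular groups act on different spaces, their quotient is a partial isometry in an abelian algebra, so that its initial and final spaces agree.

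In Section~\ref{Section:Pairs} we recall the setting, including the two standard facts we rely on. Section~\ref{Section:Cyclicity} contains the theorem and its proof. In Section~\ref{Section:Conclusions} we comment on the hypotheses and on the relation to function theory.

%%================================================
\section{Standard pairs and their local subspaces}\label{Section:Pairs}

A closed real subspace $H$ of a complex Hilbert space $\Hil$ is {\em cyclic} if $H+iH$ is dense, {\em separating} if $H\cap iH=\{0\}$, and {\em standard} if it is both. We write $H'$ for its complement with respect to $\im\langle\,\cdot\,,\,\cdot\,\rangle$. If $H$ is standard, its modular operator is $\Delta_H=S_H^*S_H$, where $S_H(h+ik)=h-ik$ for $h,k\in H$ \cite{Longo}.

Let $d\in\{1,2\}$. For $d=2$ we use light cone coordinates $x=(x_+,x_-)$. We set
\begin{align*}
	d=1:&\quad W:=\Rl_+\,, && e:=1\,, && \la(t)x:=e^{-2\pi t}x\,,\\
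	d=2:&\quad W:=\{x_+>0,\;x_-<0\}\,, && e:=(1,-1)\,, && (\la(t)x)_\pm:=e^{\mp2\pi t}x_\pm\,.
\end{align*}

\begin{definition}
	A standard pair $(H,T)$ consists of a standard subspace $H\subset\Hil$ and a strongly continuous unitary representation $T$ of $\Rl^d$ such that
	\begin{enumerate}
		\item[i)] $T(x)=e^{ixP}$ with $P\geq0$ if $d=1$, and $T(x)=e^{i(x_+P_++x_-P_-)}$ with $P_\pm\geq0$ if $d=2$,
		\item[ii)] $T(x)H\subset H$ for all $x\in W$.
	\end{enumerate}
	It is non-degenerate if $T$ has no non-zero invariant vector.
\end{definition}

Since $\im\langle T(-x)h',h\rangle=\im\langle h',T(x)h\rangle$, condition {\em ii)} also gives $T(-x)H'\subset H'$ for $x\in W$.

The first fact we need is Borchers' theorem \cite{Borchers}, in its version for standard subspaces \cite[Thm.~2.2.1]{Longo} (see also \cite{Florig}): {\em every standard pair satisfies}
\begin{align}\label{eq:Borchers}
	\Delta_H^{it}\,T(x)\,\Delta_H^{-it}=T(\la(t)x)\,,\qquad t\in\Rl,\; x\in\Rl^d\,.
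\end{align}
For $d=2$, this is the one-parameter theorem applied to the generators $P_+$ and $-P_-$. By \eqref{eq:Borchers}, $T$ and $\Delta_H^{it}$ generate a representation $U$ of the $ax+b$ group or of the two-dimensional Poincar\'e group. The pair is called {\em irreducible} if $U$ is irreducible.

The second fact is the well-known form of these representations. If the pair is irreducible and non-degenerate, we can take $\Hil=L^2(\Rl,d\te)$ and $(\Delta_H^{it}\psi)(\te)=\psi(\te-2\pi t)$, with the generators acting by multiplication:
\begin{align}\label{eq:Rapidity}
	P=e^\te\,,\qquad\text{or}\qquad
	(P_+,P_-)=\big(\tfrac m2e^\te,\tfrac m2e^{-\te}\big),\quad (e^\te,0),\quad (0,e^{-\te})\,,
\end{align}
where $m>0$ is the mass. These are the realizations in which \cite[Thm.~4.3]{LL} is stated. In each case one generator is an injective function of $\te$, so that $T$ generates the maximal abelian algebra $L^\infty(\Rl)$. Consequently,
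\begin{align}\label{eq:Abelian}
	\CC:=\{X\in\mathcal B(\Hil)\,:\,XT(x)=T(x)X\text{ for all }x\in\Rl^d\}\quad\text{is abelian.}
\end{align}
This is the only feature of \eqref{eq:Rapidity} that enters our proof.

We now come to the local subspaces. For $r>0$, the region $I_r:=(W-re)\cap(-W+re)$ is the interval $(-r,r)$ if $d=1$, and the open double cone with base $(-r,r)$ if $d=2$ (denoted $O_r$ in \cite{LL}).

\begin{definition}
	Let $(H,T)$ be a standard pair and $V\in\CC$ a unitary. The local subspaces and the minimal localization radius are
	\begin{align}
		H_V(I_r)&:=T(-re)VH\cap T(re)H'\,,\qquad r\geq0\,,\\
		r_V&:=\inf\{r\geq0\,:\,H_V(I_r)\neq\{0\}\}\in[0,\infty]\,.
	\end{align}
\end{definition}

The nets of \cite{LL} are obtained from a symmetric inner function $\varphi$ by taking $V=\varphi(P)$ for $d=1$, and $V=\varphi(P_+)$ for $d=2$ and mass $m>0$. These are unitaries in $\CC$ because $|\varphi|=1$ almost everywhere on $\Rl_+$. The spaces $H_V(I_r)$ are then called $H_\varphi(I_r)$ and $H^m_\varphi(O_r)$, and $r_V$ is called $r_\varphi$ and $r_{m,\varphi}$, respectively.

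%%================================================
\section{Cyclicity above the localization radius}\label{Section:Cyclicity}

The following statement contains both parts of \cite[Thm.~4.3]{LL}. It does not require $VH\subset H$.

\begin{theorem}\label{Theorem:Main}
	Let $(H,T)$ be an irreducible non-degenerate standard pair in one or two dimensions, and $V$ a unitary commuting with $T$. Then $H_V(I_r)$ is cyclic for every $r>r_V$.
\end{theorem}

For $r<r_V$, we have $H_V(I_r)=\{0\}$ by definition. We prove the theorem after a look at the translates of a single vector. The closed complex linear span of a set $M\subset\Hil$ is denoted $[M]$.

\subsection{Translates of a single vector}

We begin with the Reeh--Schlieder argument.

\begin{lemma}\label{Lemma:RS}
	Let $(H,T)$ be a standard pair, $\xi\in\Hil$, and $B\subset\Rl^d$ open and non-empty. Then $[T(B)\xi]=[T(\Rl^d)\xi]$.
\end{lemma}
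\begin{proof}
	Let $\eta\perp T(B)\xi$ and $F(x):=\langle\eta,T(x)\xi\rangle$. We have to show $F=0$. For $d=1$, positivity of $P$ implies that $F$ extends continuously to the closed upper half plane, analytically in its interior. As $F$ vanishes on an interval, it vanishes identically by Schwarz reflection and the identity theorem. For $d=2$, $F$ vanishes on a rectangle, and we apply the same argument first to $x_+$ and then to $x_-$.
\end{proof}

The next proposition is the main point.

\begin{proposition}\label{Proposition:Vector}
	Let $(H,T)$ be a standard pair with $\CC$ abelian, and $0\neq h\in H$. Then $\NN:=[T(\Rl^d)h]$ is invariant under $U$. In particular, $\NN=\Hil$ if the pair is irreducible.
\end{proposition}
\begin{proof}
	The space $\NN$ is invariant under $T$, so its orthogonal projection $E$ lies in $\CC$. The closed real subspace $K:=H\cap\NN$ is separating because it lies in $H$. It contains $T(W)h$, and is therefore cyclic in $\NN$ by Lemma~\ref{Lemma:RS}. Also $T(x)K\subset K$ for $x\in W$. Hence $(K,T|_\NN)$ is a standard pair on $\NN$.

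	Fix $t\in\Rl$ and set $X:=\Delta_H^{-it}\Delta_K^{it}E$. Using \eqref{eq:Borchers} first for $K$ and then for $H$, we get
	\begin{align*}
		XT(x)=\Delta_H^{-it}\,T(\la(t)x)\,\Delta_K^{it}E=T(x)X\,,\qquad x\in\Rl^d\,.
	\end{align*}
	Thus $X$ lies in the abelian ${}^*$-algebra $\CC$, and so
	\begin{align*}
		E=X^*X=XX^*=\Delta_H^{-it}E\Delta_H^{it}\,.
	\end{align*}
	This shows that $E$ commutes with the modular group as well as with $T$.
\end{proof}

\subsection{Cyclicity of interval and double cone subspaces}

\begin{proof}[Proof of Theorem~\ref{Theorem:Main}]
	Since $r>r_V$, there exist $s<r$ and $0\neq\xi\in H_V(I_s)$. Let $\eps:=r-s$ and $x\in I_\eps$. Then $x+\eps e\in W$ and $x-\eps e\in-W$, and hence
	\begin{align*}
		T(x)\xi&\in T(-re)V\,T(x+\eps e)H\subset T(-re)VH\,,\\
		T(x)\xi&\in T(re)\,T(x-\eps e)H'\subset T(re)H'\,.
	\end{align*}
	So $T(I_\eps)\xi\subset H_V(I_r)$, and Lemma~\ref{Lemma:RS} gives
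	\begin{align}\label{eq:Inclusion}
		[T(\Rl^d)\xi]\subset[H_V(I_r)]\,.
	\end{align}
	Now $\xi=T(-se)Vh$ for some non-zero $h\in H$. By \eqref{eq:Abelian} and Proposition~\ref{Proposition:Vector}, the left hand side of \eqref{eq:Inclusion} equals $V[T(\Rl^d)h]=V\Hil=\Hil$.
\end{proof}

Irreducibility was used only in the last line. The same argument therefore gives information on reducible pairs with abelian $\CC$, such as the massive multiplicity free ones considered in \cite[Sect.~3]{LL}.

\begin{corollary}
	Let $(H,T)$ be a standard pair with $\CC$ abelian, $V\in\CC$ a unitary, and $r>0$. Then $\NN_r:=\big[\bigcup_{s<r}H_V(I_s)\big]$ is invariant under $U$.
\end{corollary}
\begin{proof}
	Let $s<r$ and $0\neq\xi=T(-se)Vh\in H_V(I_s)$. Applying \eqref{eq:Inclusion} with a radius strictly between $s$ and $r$, we see that $[T(\Rl^d)\xi]\subset\NN_r$. So $\NN_r$ is spanned by the spaces $[T(\Rl^d)\xi]=V[T(\Rl^d)h]$. The projection onto $[T(\Rl^d)h]$ lies in $\CC$ and hence commutes with $V$. Each of these spaces therefore equals $[T(\Rl^d)h]$, which is $U$-invariant by Proposition~\ref{Proposition:Vector}.
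\end{proof}

%%================================================
\section{Discussion and Conclusions}\label{Section:Conclusions}

The proof of Theorem~\ref{Theorem:Main} is complete at this point. It uses the Reeh--Schlieder argument, Borchers' relation \eqref{eq:Borchers}, and the simplicity of the spectrum of $T$. Borchers' relation is the one by which $U$ is defined in the first place, and the original proof also needs it, together with the Reeh--Schlieder argument, by way of \cite[Prop.~2.6]{LL}. The description of the local subspaces by entire functions is no longer required. That description remains the tool by which $r_\varphi$ is computed from the zeros and singularities of $\varphi$ in \cite{LL}, a separate question which we have not addressed.

In the realization \eqref{eq:Rapidity}, Proposition~\ref{Proposition:Vector} says that a non-zero $h\in H$ is non-zero almost everywhere. It is thus a modular form of the classical theorem of F.~and M.~Riesz that the boundary values of a non-zero function in the Hardy space $\mathbb H^2(\Cl_+)$ cannot vanish on a set of positive measure \cite[Ch.~II]{Garnett}. A reader who prefers that theorem to Borchers' can use it instead, as follows. Let $h_n$ be the spectral cutoff of $h$ to $|\log\Delta_H|\leq n$. This is an entire function of $\te$, bounded on horizontal strips, with $h_n(\,\cdot+i\pi)=\Delta_H^{1/2}h_n$. Hence $u_n(p):=h_n(\log p)/(p+i)$ lies in $\mathbb H^2(\Cl_+)$, and
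\begin{align*}
	\int_\Rl|u_n-u_k|^2\,dp\leq\|h_n-h_k\|^2+\|\Delta_H^{1/2}(h_n-h_k)\|^2\,.
\end{align*}
As $h$ is in the domain of $\Delta_H^{1/2}$, the $u_n$ converge in $\mathbb H^2(\Cl_+)$. The limit equals $h(\log p)/(p+i)$ for $p>0$, so $h\neq0$ almost everywhere.

Finally, we comment on the hypotheses. Irreducibility cannot be dropped: the construction respects direct sums, and for the sum of two examples with different radii, the local subspaces between these radii are neither trivial nor cyclic. Nor can the strict inequality be relaxed in the generality of Theorem~\ref{Theorem:Main}. For $d=1$ and $V=\varphi(P)^*$ we have $H_V(I_0)=V\big(H\cap\varphi(P)H'\big)$, and this space is non-zero and finite-dimensional for suitable symmetric inner functions $\varphi$ \cite{CL}.

%%================================================
\end{document}
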